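\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bO}{\mathbb{O}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\drop}{drop}
\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\age}{age}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\begin{frontmatter}

\title{Solution of the Inverse Problem of Creative Telescoping\\ for Integrals of Mixed Hypergeometric Terms}
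\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2017, Chen and Kauers asked for an algorithm that runs creative telescoping backwards: given a recurrence operator, it should find a term having this operator as a telescoper, or show that there is none. They stated the question for sums. We solve it for integrals of terms that are hypergeometric in a discrete variable and hyperexponential in a continuous one. The operator may have any order, and nothing about the term is prescribed. The main step is an effective finiteness theorem: an irreducible recurrence of order at least two has, up to trivial factors, only finitely many hypergeometric twists that are Mellin transforms of Liouvillian differential equations.
\end{abstract}

\begin{keyword}
creative telescoping \sep inverse problem \sep mixed hypergeometric term \sep Mellin transform \sep Liouvillian solution
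\end{keyword}

\end{frontmatter}

\section{Introduction}

Since 1990, the algorithm of Almkvist and Zeilberger~\cite{AZ} has been the standard way to obtain a recurrence for an integral $\int f(n,x)\,dx$ whose integrand is hypergeometric in~$n$ and hyperexponential in~$x$. Such integrands are called \emph{mixed terms}. They include those of the Euler and Laplace integrals for the Gauss, Kummer, Bessel and Lauricella $F_D$ functions with parameters linear in~$n$. The algorithm computes a \emph{telescoper}, that is, a recurrence operator $P$ free of $x$ such that $Pf=D_x(wf)$ for a rational function~$w$. It is known when a telescoper exists~\cite{CCFFL} and how to compute one efficiently~\cite{BDS}.

In their list of open problems, Chen and Kauers~\cite[Sect.~8]{ChenKauers} proposed to go from the operator back to the term. Their Problem~16 asks this for sums of hypergeometric terms. We study the same question for integrals. A term of the form $D_x(wf)$ has every operator as a telescoper, so these \emph{integrable} terms have to be excluded.

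\begin{problem}\label{PB}
Given a nonzero recurrence operator $P$ with coefficients in $\overline{\bQ}[n]$, decide whether $P$ is a telescoper of some non-integrable mixed term, and if so, find such a term.
\end{problem}

Every mixed term is a rational multiple of a product $T(n)h(x)^ng(x)$. If the hypergeometric factor $T$ is known, the Mellin transform turns Problem~\ref{PB} into a question about Liouvillian solutions of one differential equation. The difficulty is to find~$T$. For example, for any constant~$\gamma$, two integrations by parts show that
\[
  f=\frac{(x^2-1)^{n+\gamma}e^{-x}}{2^n\,\Gamma(n+\gamma+1)}
  \quad\text{has the telescoper}\quad
  S^2-(2n+2\gamma+3)S-1,
\]
where $S$ is the shift in~$n$. The gamma factor leaves no trace in the leading and trailing coefficients. A priori there may be any number of such factors, at unknown positions.

Earlier work treats special kinds of solutions, or fixes part of the answer in advance. Petkov\v{s}ek~\cite{Pet} finds hypergeometric solutions, and Hendriks and Singer~\cite{HS} find Liouvillian sequences. Cha, van Hoeij and Levy~\cite{CHL} use local invariants to match second-order recurrences, up to a hypergeometric factor, against a table of special functions. Ablinger~\cite{Abl} computes inverse Mellin transforms of given holonomic sequences. Jim\'enez-Pastor and Petkov\v{s}ek~\cite{JP} find solutions that are definite sums over a prescribed factorial basis.

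We give a decision procedure for Problem~\ref{PB} (Theorem~\ref{THM:main}). It rests on Theorem~\ref{THM:finite}, which confines $T$ to a computable finite list when $P$ is irreducible of order at least two.

\section{Mixed terms and difference modules}

We write $\bF=\overline{\bQ}\subset\bC$ and $D_x=\partial/\partial x$, and we let
\[
  \bW=\bF[n]\langle S,S^{-1}\rangle\subset\bO=\bF(n)\langle S,S^{-1}\rangle,
  \qquad Sn=(n+1)S.
\]

\begin{define}[Mixed term]
A \emph{mixed term} is a generator $f$ of a one-dimensional $\bF(n,x)$-space on which $S$ and $D_x$ act as commuting operators with the usual product rules, $S$ being invertible. Its \emph{telescoping module} is the $\bO$-module
\[
  \cH(f)=\bF(n,x)f\big/D_x\bigl(\bF(n,x)f\bigr).
\]
\end{define}

Thus $P$ is a telescoper of $f$ if it annihilates the class $[f]\in\cH(f)$, and $f$ is integrable if $[f]=0$. We need the following case of the structure theorem for mixed terms; see \cite{CFFL} and \cite[Sects.~3--4]{ChenKoutschan}.

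\begin{theorem}\label{THM:structure}
Every mixed term has the form $a(n,x)\,T(n)\,h(x)^ng(x)$, where $a\in\bF(n,x)$, $h\in\bF(x)$, $T(n+1)/T(n)\in\bF(n)$ and $g'/g\in\bF(x)$.
\end{theorem}

A \emph{difference module} is an $\bO$-module of finite dimension over~$\bF(n)$. For an $\bO$-module $N$ and $t\in\bF(n)^*$, the \emph{twist} $N[t]$ is the same vector space with $S$ replaced by~$tS$. If $t=T(n+1)/T(n)$, then $\cH(Tf)\cong\cH(f)[t]$.

By a \emph{class} we mean an element of $\bF/\bZ$. For a class~$s$, let $v_t(s)$ be the sum of the orders of $t$ at the points of~$s$. Multiplying $t$ by $\phi(n+1)/\phi(n)$ with $\phi\in\bF(n)^*$ does not change the isomorphism type of~$N[t]$. Up to a constant factor, we may therefore take $t$ to be \emph{reduced}, that is, $t=\prod_s(n-s)^{v_t(s)}$ with one fixed representative of each class.

Let $P=\sum_{j=0}^\rho p_jS^j$ with $p_j\in\bF[n]$, and let $t=a/b$ with coprime polynomials $a$ and~$b$. A direct calculation gives $(\bO/\bO P)[t]\cong\bO/\bO P_t$, where
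\begin{equation}\label{EQ:Pt}
  P_t=\sum_{j=0}^\rho p_j(n)\prod_{i=0}^{j-1}b(n+i)\prod_{i=j}^{\rho-1}a(n+i)\;S^j.
\end{equation}

\section{Structure of telescoping modules}

Setting $z=S$ and $\theta=z\,d/dz=-n$ identifies $\bW$ with the ring of differential operators $\bF[z,z^{-1}]\langle\theta\rangle$. The \emph{Mellin transform} of a $\bW$-module $M$ is the $\bO$-module $\widehat M=\bF(n)\otimes_{\bF[n]}M$. It is an Ore localization, so it is exact and takes simple modules to simple modules or to zero.

Differential modules are always finite-dimensional over the function field of a smooth projective curve, and we call their dimension the \emph{rank}. For a nonconstant map $h\colon Y\to\bP^1$ and a differential module $V$ on~$Y$, we write $h_*V$ for $V$ viewed over $\bF(z)$, where $z=h$. The module of rank one over $\bF(x)$ generated by a hyperexponential function $g$ is denoted by~$\langle g\rangle$.

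We recall some facts from \cite[Sect.~2.9]{Katz}. A simple differential module $E$ over $\bF(z)$ contains a unique simple $\bW$-submodule~$E^\circ$, its middle extension. The quotient $E/E^\circ$ is a direct sum of modules $\bW/\bW(z-\xi)$ with $\xi\in\bF^*$, and these have one-dimensional transforms. For $P\neq0$, the module $\bW/\bW P$ has finite length, and each composition factor has the form $E^\circ$ or $\bW/\bW(z-\xi)$. We put
\[
  \cM(E)=\widehat{E^\circ}.
\]

\begin{lemma}\label{LM:mellin}
Let $P\in\bW$ be such that $N=\bO/\bO P$ is simple of dimension at least two. Then $N\cong\cM(E)$ for a simple module~$E$, which is unique up to isomorphism. The composition factors of $\bF(z)\otimes(\bW/\bW P)$ are~$E$, once, and modules of the form $z^c\bF(z)$.
\end{lemma}
\begin{proof}
Exactly one composition factor of $\bW/\bW P$ has a nonzero transform. Since $\dim N\geq2$, it has the form~$E^\circ$. Every other factor is $\bF[n]$-torsion, so it contains an eigenvector of $\theta$ and is isomorphic to $z^c\bF[z,z^{-1}]$. For uniqueness, note that $N/E^\circ$ is $\bF[n]$-torsion. Hence every nonzero $\bW$-submodule of $N$ meets~$E^\circ$, and $E^\circ$ is the only simple one.
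\end{proof}

\begin{define}
A simple differential module $E$ over $\bF(z)$ is \emph{Liouvillian} if the identity component of its differential Galois group is solvable. It is \emph{of Euler type} if it is a direct summand of $h_*\langle g\rangle$ for some nonconstant $h\in\bF(x)$ and some hyperexponential~$g$.
\end{define}

The module $h_*\langle g\rangle$ becomes a direct sum of modules of rank one over a finite extension of~$\bF(z)$. So it is semisimple, and modules of Euler type are Liouvillian. Twisting $\cM(E)$ by a constant only rescales~$z$, which preserves both properties.

The next proposition identifies the simple modules that occur in telescoping. Its first step is the usual argument that poles moving with $n$ cannot cancel, as in \cite{CCFFL} and \cite[Sect.~6]{ChenKoutschan}.

\begin{prop}\label{PROP:euler}
For a simple difference module $N$ of dimension at least two, the following are equivalent.
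\begin{enumerate}
\item[(i)] $N$ is a quotient of a finite-dimensional submodule of some~$\cH(f)$.
\item[(ii)] $N[t]\cong\cM(E)$ for some $t\in\bF(n)^*$ and some $E$ of Euler type.
\item[(iii)] $N$ embeds into some~$\cH(f)$.
\end{enumerate}
\end{prop}
\begin{proof}
All three conditions are invariant under twisting. By Theorem~\ref{THM:structure} it suffices to describe $\cH(f)$ for $f=h^ng$. This module is the cokernel of $\nabla=D_x+nh'/h+g'/g$ on $\bF(n,x)$.

Let $A=\bF(n)\otimes_\bF\bF(x)\subset\bF(n,x)$. Partial fractions give $\bF(n,x)/A=\bigoplus_qB_q$, where $q$ runs over the monic irreducible polynomials in $\bF(n)[x]\setminus\bF[x]$ and $B_q$ consists of the polar parts at~$q$. The operator $\nabla$ preserves $A$ and each~$B_q$. It is injective on~$B_q$, since it raises the pole order by exactly one. We obtain an exact sequence
\[
  0\longrightarrow A/\nabla A\longrightarrow\cH(f)\longrightarrow\bigoplus_qB_q/\nabla B_q\longrightarrow0.
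\]
The shift maps the summand of $q$ onto that of $q(n+1,x)$, and the polynomials $q(n+j,x)$ are pairwise distinct. So every nonzero element on the right generates a module of infinite dimension. Hence all finite-dimensional submodules of $\cH(f)$ lie in $A/\nabla A$.

If $h$ is constant, then $A/\nabla A=\bF(n)\otimes_\bF(\bF(x)/\nabla\bF(x))$ is a direct sum of one-dimensional modules, and $N$ is not a subquotient of it. Otherwise put $\tilde g=gh/h'$ and $F=h_*\langle\tilde g\rangle$, on which $\theta$ acts as $(h/h')D_x$. For $a\in A$ we have
\[
  \nabla(ah/h')\,\tilde g=(\theta+n)(a\tilde g).
\]
Therefore $a\mapsto a\tilde g$ induces an isomorphism of $\bO$-modules
\[
  A/\nabla A\cong(\bF(n)\otimes_\bF F)\big/(\theta+n)(\bF(n)\otimes_\bF F)=\widehat F.
\]
Write $F=\bigoplus E_i$ with $E_i$ simple. Then $\widehat F$ contains $\bigoplus\cM(E_i)$, and the quotient is a direct sum of one-dimensional modules. So any simple subquotient of dimension at least two is one of the~$\cM(E_i)$. This shows that (i) implies~(ii). Since $\tilde g$ can be any hyperexponential function, it also shows that (ii) implies~(iii). Clearly (iii) implies~(i).
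\end{proof}

\section{Structure of Liouvillian modules}\label{SECT:liou}

Let $V$ be a differential module of rank $m$ on a curve $Y$ of genus~$g_Y$. For $y\in Y$, let $\irr_yV$ be the irregularity of $V$ at~$y$. Let $\drop_yV$ be $m$ minus the dimension of the space of horizontal sections of the formal completion of $V$ at~$y$. Put
\[
  e(V)=(2g_Y-2)m+\sum_{y\in Y}(\drop_yV+\irr_yV).
\]
This is minus the Euler characteristic of the middle extension of $V$ to~$Y$, so $e(V)\geq0$ if $V$ is simple and nontrivial \cite[Sect.~2.9]{Katz}. The Riemann--Hurwitz formula gives $e(h_*V)=e(V)$. By a theorem of Loeser and Sabbah~\cite{LS}, the dimension of a Mellin transform is the corresponding Euler characteristic on $\bP^1\setminus\{0,\infty\}$. For simple $E$ this reads
\begin{equation}\label{EQ:dim}
  \dim\cM(E)=\sum_{\xi\in\bF^*}\drop_\xi E+\sum_{\xi\in\bP^1}\irr_\xi E.
\end{equation}

In the rest of this section, $E$ is a simple Liouvillian module of rank~$r$ with $\rho=\dim\cM(E)\geq2$. Its Galois group $G$ is reductive, so $G^\circ$ is a torus. In particular $G$ has no unipotent elements other than~$1$, and the formal completions of $E$ are semisimple.

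For a class~$s$, let $\mu(s)$ and $\nu(s)$ be the dimensions of the spaces of formal horizontal sections of $z^sE$ at $0$ and at~$\infty$. They vanish for almost all~$s$. Replacing $E$ by $z^\gamma E$ replaces them by $\mu(s+\gamma)$ and $\nu(s+\gamma)$, and does not change~$\rho$. By~\eqref{EQ:dim}, the module $z^sE$ is nontrivial and
\begin{equation}\label{EQ:ineq}
  e(z^sE)=\rho-\mu(s)-\nu(s)\geq0.
\end{equation}

\begin{define}
A class $s$ is \emph{hidden} if $(\mu(s),\nu(s))$ is $(\rho,0)$ or $(0,\rho)$. It is \emph{visible} if $\mu(s)+\nu(s)>0$ and it is not hidden.
\end{define}

We will see that the visible classes can be read off from a recurrence, whereas hidden classes correspond to gamma factors like the one in the introduction.

We begin with finite~$G$. Then $E$ is regular singular, and $G$ is generated by monodromy matrices $M_0,M_1,\dots,M_k,M_\infty$ with product~$1$, where $M_1,\dots,M_k$ belong to the singular points in~$\bF^*$. The matrix $M_0$ has the eigenvalue $e^{2\pi is}$ with multiplicity~$\mu(s)$, and $M_\infty$ has the eigenvalue $e^{-2\pi is}$ with multiplicity~$\nu(s)$. So hidden and visible classes lie in $\bQ/\bZ$. The ranks $d_j$ of $M_j-1$ satisfy $d_1+\dots+d_k=\rho$.

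We use two classical inequalities. Let $A_1,\dots,A_l\in\mathrm{GL}_r(\bC)$ have product $1$ and generate a nontrivial irreducible finite group. Scott's inequality~\cite{Scott}, applied to the action by conjugation, says that the codimensions of the centralizers of the $A_j$ add up to at least $2r^2-2$. Next, let $\age(A)=\sum\alpha_i$, where $e^{2\pi i\alpha_i}$ with $0\leq\alpha_i<1$ are the eigenvalues of~$A$. Then
\begin{equation}\label{EQ:CW}
  \age(A_1)+\dots+\age(A_l)-r\geq0.
\end{equation}
Indeed, by the Chevalley--Weil formula~\cite{CW}, the left side is the multiplicity of an irreducible representation in the holomorphic differentials of a Galois cover of~$\bP^1$. The following argument is a variant of the interlacing criterion of Beukers and Heckman~\cite{BH}, who treat the case $\rho=1$.

\begin{lemma}\label{LM:arc}
If $G$ is finite, then there is a visible class. Moreover, some nonempty open arc of $\bR/\bZ$ has visible endpoints, possibly equal, and contains no hidden class.
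\end{lemma}
\begin{proof}
Suppose that no class is visible. Then the centralizers of $M_0$ and $M_\infty$ have dimension~$\rho r$. For $1\leq j\leq k$, the centralizer of $M_j$ has dimension at least $(r-d_j)^2+d_j$, hence codimension at most $2rd_j-2d_j$. The codimensions add up to at most
\[
  2(r^2-\rho r)+2r\rho-2\rho=2r^2-2\rho.
\]
As $\rho\geq2$, this contradicts Scott's inequality.

For $w\in\bR/\bZ$, define
\[
  \eta(w)=\sum_s\mu(s)\{s-w\}+\sum_s\nu(s)\{w-s\}+\sum_{j=1}^k\age(M_j)-r,
\]
where braces denote fractional parts. For rational~$w$, apply \eqref{EQ:CW} to the matrices $e^{-2\pi iw}M_0,M_1,\dots,M_k,e^{2\pi iw}M_\infty$ and to their complex conjugates. Since $\age(A)+\age(\overline A)$ is the rank of $A-1$, we get
\[
  0\leq\eta(w)\leq\rho-\mu(w)-\nu(w).
\]
Because $\sum\mu(s)=\sum\nu(s)=r$, the function $\eta$ is constant between consecutive points of the support of $\mu+\nu$. Its one-sided limits at such a point $s$ are $\eta(s)+\mu(s)$ and $\eta(s)+\nu(s)$.

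At a hidden class these limits are $0$ and~$\rho$. At a visible class, at least one of them lies strictly between $0$ and~$\rho$. Indeed, if $\mu(s)$ and $\nu(s)$ are both positive, this follows from the displayed bounds. If one of them is zero, the two limits differ by a number strictly between $0$ and~$\rho$. Thus $0<\eta<\rho$ on some arc between consecutive points of the support, and neither endpoint of this arc is hidden.
\end{proof}

The proof of the next bound uses the second moment method of Alon and Peres~\cite{AP} for dilations of subsets of the circle.

\begin{prop}\label{PROP:count}
Suppose that $G$ is finite and that all differences of visible classes lie in $\frac1d\bZ/\bZ$. Then there are at most $2^{17}d^{14}$ hidden classes.
\end{prop}
\begin{proof}
Multiplying $E$ by a rational power of~$z$, we may assume that all visible classes lie in $\frac1d\bZ/\bZ$. Let $\Lambda$ be the set of hidden classes and $K=|\Lambda|$. Let $m$ be a common denominator of $\Lambda$ and~$1/d$. Each $\tau\in(\bZ/m\bZ)^*$ is induced on the $m$th roots of unity by an automorphism of~$\bC$. The proof of Lemma~\ref{LM:arc} applies to the images of the monodromy matrices under this automorphism. Hence $\tau\Lambda$ misses an open arc of length~$1/d$. Let $w_\tau$ be its midpoint.

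Put $H=2d^2$ and consider the Fej\'er kernel
\[
  \Psi(w)=\sum_{|j|<H}\Bigl(1-\frac{|j|}H\Bigr)e^{2\pi ijw}\leq\frac1{4H\|w\|^2},
\]
where $\|w\|$ is the distance to the nearest integer. We have $\Psi(\tau\lambda-w_\tau)\leq1/2$ for all $\lambda\in\Lambda$. With $c_j(\tau)=\sum_{\lambda\in\Lambda}e^{2\pi ij\tau\lambda}$, summation over $\lambda$ gives
\[
  \frac K2\leq\sum_{0<|j|<H}\Bigl(1-\frac{|j|}H\Bigr)|c_j(\tau)|.
\]
The weights add up to $H-1$. So for some $j$ with $0<j<H$, the mean of $|c_j(\tau)|$ over $\tau$ is at least $K/(2H)$, and the mean of $|c_j(\tau)|^2$ is at least $K^2/(4H^2)$.

If $y\in\frac1m\bZ/\bZ$ has order~$q$, the mean of $e^{2\pi i\tau y}$ is the mean of the primitive $q$th roots of unity. Its absolute value is at most $1/\varphi(q)$. For fixed~$\lambda$, at most $H\varphi(q)$ classes $\lambda'$ make $j(\lambda-\lambda')$ of order~$q$. Finally, $\varphi(q)\geq\sqrt{q/2}\geq8H^2$ for $q>128H^4$. Expanding $|c_j(\tau)|^2$ as a sum over pairs $(\lambda,\lambda')$ therefore gives
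\[
  \frac{K^2}{4H^2}\leq128H^5K+\frac{K^2}{8H^2}.
\]
Hence $K\leq2^{10}H^7=2^{17}d^{14}$.
\end{proof}

We now drop the assumption that $G$ is finite. A hidden class leaves only two further possibilities.

\begin{prop}\label{PROP:types}
Suppose that the class $0$ is hidden. Let $A$ be a closed abelian normal subgroup of finite index $q$ in~$G$. Then one of the following holds.
\begin{enumerate}
\item[(a)] $G$ is finite, and every hidden or visible class has order at most~$rq$.
\item[(b)] $E\cong h_*\langle x^c\rangle$ with $h\in\bF(x)$ and $c\notin\bZ$.
\item[(c)] $E\cong h_*\langle e^x\rangle$ with $h\in\bF(x)$.
\end{enumerate}
\end{prop}
\begin{proof}
The group $A$ is diagonalizable. By Clifford's theorem and the Galois correspondence, $E\cong h_*V$ for a cover $h\colon Y\to\bP^1$ and a simple module $V$ on which $A$ acts by scalars. Let $m$ be the rank of~$V$. The image of its Galois group in $\mathrm{PGL}_m$ has order dividing~$q$. By~\eqref{EQ:ineq}, $e(V)=e(E)=0$.

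If $g_Y\geq1$, this forces $V$ to have no singular points. Then $\mu(0)$ and $\nu(0)$ are both positive, a contradiction. So $Y\cong\bP^1$ and
\begin{equation}\label{EQ:2m}
  \sum_y(\drop_yV+\irr_yV)=2m.
\end{equation}
Choose $L$ of rank one with $L^{\otimes m}\cong\det V$. The Galois group of $V\otimes L^{-1}$ lies in $\mathrm{SL}_m$ and has finite image in $\mathrm{PGL}_m$, so it is finite.

Suppose that $V$ is irregular at~$y$. Then so is~$L$, whence $\drop_yV=m$ and $\irr_yV\geq m$. By~\eqref{EQ:2m}, $y$ is the only singular point and $\irr_yV=m$. The module $\operatorname{End}V$ has finite Galois group and at most one singular point, so it is trivial. Schur's lemma gives $m=1$, and we obtain (c) in a suitable coordinate.

Now let $V$ be regular singular, with local monodromies~$B_y$. Each $B_y^q$ is a scalar~$\omega_y$, and $\omega_y\neq1$ implies $\drop_yV=m$. If this happens at two points, \eqref{EQ:2m} leaves no other singular point. The monodromy group is then cyclic, so $m=1$ and we obtain~(b).

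Otherwise $\prod\det B_y=1$ implies $(\det B_y)^q=\omega_y^m=1$ for all~$y$. For any $B$ in the monodromy group, $B^q$ is then a scalar of determinant~$1$, so $B^{qm}=1$. Hence this group contains finitely many scalars and is finite, and so is~$G$. If $\mu(s)+\nu(s)>0$, then $h^sV$ has a horizontal section at some zero or pole $y$ of~$h$. Thus $qm\ord_y(h)\,s=0$ in $\bF/\bZ$. Since $m\,|\!\ord_yh|\leq r$, we obtain~(a).
\end{proof}

We say that $E$ has a \emph{branch value of index~$k$} if $k\geq2$ and, for some $\xi\in\bF^*$, the completion of $E$ at $\xi$ has the direct summand $(z-\xi)^{1/k}\,\bF((z-\xi))$.

\begin{lemma}\label{LM:bc}
In Proposition~\ref{PROP:types}, suppose that (b) holds with $r!\,c\notin\bZ$, or that (c) holds. Define $\varepsilon=\pm1$ by $\mu(0)-\nu(0)=\varepsilon\rho$.
\begin{enumerate}
\item[(1)] There are at most $r$ hidden classes. Each of them satisfies $r!\,s=0$ and $\mu(s)-\nu(s)=\varepsilon\rho$.
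\item[(2)] In case (b) there are at least $r$ visible classes. In case (c) we have $\sum_s(\mu(s)-\nu(s))=\varepsilon r$.
\item[(3)] Either $E$ has a branch value of index at most~$r$, or we are in case (b) and some visible class satisfies $r!\,s=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Here $r=\deg h$. Let $U=\bF^*$ in case (b) and $U=\bF$ in case~(c). The number $\mu(s)$ counts the zeros of $h$ at which $h^sx^c$, respectively $h^se^x$, is meromorphic, and $\nu(s)$ counts the poles of $h$ with this property. We say that these points \emph{contribute} to~$s$. For a point of order $a\neq0$, the condition is $as\in\bZ$ if the point lies in~$U$. In case~(b), it is $as+c\in\bZ$ at $0$ and $as-c\in\bZ$ at~$\infty$. In case~(c), the point $\infty$ never contributes.

Since $0$ is hidden, $h^\varepsilon$ has no pole in $U$ and exactly $\rho$ zeros $x_1,\dots,x_\rho$ there. Their multiplicities $a_i$ satisfy $\sum a_i\leq r$. In case (c) this proves (1) and~(2).

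In case~(b), suppose that two points contribute to~$s$, one of them $0$ or~$\infty$. If the other lies in~$U$, then $r!\,s=0$. If they are $0$ and~$\infty$, adding the two conditions gives $(\sum a_i)s=0$, so again $r!\,s=0$. Either way $r!\,c\in\bZ$, which is excluded. So every class to which $0$ or $\infty$ contributes has $\mu+\nu=1$ and is visible. The poles of $h^\varepsilon$ give $r$ such classes. A class is hidden only if all the $x_i$ contribute to it. This proves (1) and~(2).

A zero of $dh/h$ in $U$ is a ramification point of~$h$, of some index $k\leq r$, with value in~$\bF^*$. The module $\langle x^c\rangle$ or $\langle e^x\rangle$ is nonsingular there, so we get a branch value of index~$k$. Assume that there is no such zero. The form $dh/h$ has at least $\rho+1\geq3$ poles, so it has a zero outside~$U$. As $h^\varepsilon$ also has a pole outside~$U$, we are in case~(b). After replacing $x$ by $1/x$ if necessary, $h^\varepsilon$ is a polynomial and $0$ is the only zero of $dh/h$. Thus $h'/h$ is a constant multiple of $x^{\rho-1}/\prod(x-x_i)$.

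If all $a_i$ were equal, then $\prod(x-x_i)=x^\rho+\text{const}$, and $h$ would be a function of~$x^\rho$. The direct image of $\langle x^c\rangle$ under $x\mapsto x^\rho$ is a sum of $\rho$ modules, so $E$ would not be simple. Hence the $a_i$ are not all equal. Some but not all of the $x_i$ then contribute to $s=1/\max a_i$, and this class is visible.
\end{proof}

\section{Finiteness of Liouvillian twists}

In this section $P=\sum_{j=0}^\rho p_jS^j$ is irreducible in~$\bO$, with $p_j\in\bF[n]$, $p_0p_\rho\neq0$ and $\rho\geq2$. We put $N=\bO/\bO P$ and attach the following data to~$P$.

Let $\Sigma$ be the set of classes of roots of~$p_0p_\rho$, and let $\delta=v_{p_0/p_\rho}$. Let $d\geq1$ be a common denominator of those differences of elements of $\Sigma$ that are rational. Let $\Theta$ be the set of pairs $(u,\omega\bmod\bZ)$ with $u\in\bZ$ such that $P$ has a formal solution
\[
  \Gamma(n)^{-u}\,\xi^n\,n^\omega\,(1+c_1n^{-1}+\cdots),\qquad\xi\neq0.
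\]
The set $\Theta$ is finite and computable: $u$ is determined by a slope of the Newton polygon, $\xi$ is a root of a characteristic polynomial, and $\omega$ is a root of an indicial polynomial; see~\cite{vH}.

\begin{lemma}\label{LM:local}
Let $t$ be reduced, put $v=v_t$, and suppose that $N[t]\cong\cM(E)$ with $E$ Liouvillian.
\begin{enumerate}
\item[(1)] $\mu-\nu=\delta+\rho v$, and $|v(s)|\leq1+|\delta(s)|$ for all~$s$.
\item[(2)] All visible classes lie in~$\Sigma$. A class outside $\Sigma$ with $v(s)\neq0$ is hidden.
\item[(3)] If $E$ has a branch value of index~$k$, then $(u,\sigma-1/k)\in\Theta$, where $u=\sum_sv(s)$ and $\sigma=\sum_sv(s)s$.
\end{enumerate}
\end{lemma}
\begin{proof}
View $P_t$ as a differential operator in~$z$. Up to the substitution $n=-\theta$ and an integer shift, its trailing and leading coefficients in \eqref{EQ:Pt} are its indicial polynomials at $0$ and~$\infty$. The number of exponents in a given class is additive over composition factors, and a factor $z^c\bF(z)$ contributes equally at both points. By Lemma~\ref{LM:mellin}, the two coefficients therefore have $\mu(s)+\kappa(s)$ and $\nu(s)+\kappa(s)$ roots in the class~$s$, for some $\kappa(s)\geq0$. Subtraction gives the identity in~(1), and the bound follows from~\eqref{EQ:ineq}.

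Let $s\notin\Sigma$. If $v(s)=0$, neither coefficient has a root in~$s$, so $\mu(s)=\nu(s)=0$. If $v(s)\neq0$, then $|\mu(s)-\nu(s)|\geq\rho$, and $s$ is hidden by~\eqref{EQ:ineq}. This proves~(2).

For~(3), put $z=\xi e^{-w}$, so that $n$ acts as $d/dw$. The branch value gives a nonzero map of differential modules from $E$ to $w^{1/k}\bF((w))$, which is injective because $E$ is simple. The formal Laplace transform $w^\beta\mapsto\Gamma(\beta+1)\,\xi^nn^{-\beta-1}$ turns $d/dw$ into multiplication by $n$ and $\xi e^{-w}$ into the shift. So $E^\circ$, and hence $N[t]$, embeds into the $\bO$-module $\xi^nn^{-1/k}\bC((n^{-1}))$.

Now $t=n^u(1-\sigma n^{-1}+O(n^{-2}))$, and every series $1+O(n^{-2})$ has the form $\phi(n+1)/\phi(n)$ with $\phi\in\bC[[n^{-1}]]$. Twisting by $t^{-1}$ therefore embeds $N$ into $\Gamma(n)^{-u}\xi^nn^{\sigma-1/k}\bC((n^{-1}))$. The image of the generator of $N$ is the required solution.
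\end{proof}

\begin{theorem}\label{THM:finite}
From $P$ one can compute a finite set that contains every reduced $t$ for which $N[t]\cong\cM(E)$ with $E$ Liouvillian.
\end{theorem}
\begin{proof}
Let $u_0$ be the largest $|u|$ occurring in~$\Theta$, or $0$ if $\Theta$ is empty. Put
\[
  r_0=\rho\,\bigl(2^{17}d^{14}+|\Sigma|+u_0\bigr)+|\deg p_0-\deg p_\rho|.
\]
By Jordan's theorem, every finite subgroup of $\mathrm{GL}_{r_0}(\bC)$ has an abelian normal subgroup of index at most $J=(49r_0)^{r_0^2}$; see \cite[\S36]{CR}. Put $Q=((r_0J)!)^2$. Let $\Omega$ be the set of classes $\gamma$ that satisfy one of the equations
\begin{align}
  &Q(\gamma-s)=0,\qquad s\in\Sigma,\label{EQ:I}\\
  &Q\Bigl(\ell\gamma+\sum_{s\in\Sigma}m_ss-\omega\Bigr)=0\label{EQ:II}
\end{align}
in $\bF/\bZ$, where $\omega$ occurs in $\Theta$ and $\ell,m_s$ are integers with $1\leq|\ell|\leq r_0$ and $|m_s|\leq1+|\delta(s)|$. The set $\Omega$ is finite and computable, and it contains~$\Sigma$.

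Let $t$ and $E$ be as in the statement, and put $v=v_t$. By parts (1) and (2) of Lemma~\ref{LM:local}, it suffices to show that every hidden class $\gamma$ of $E$ lies in~$\Omega$. We apply Section~\ref{SECT:liou} to $E'=z^\gamma E$, for which $0$ is hidden. Its visible classes lie in $\Sigma-\gamma$, and it has the same branch values as~$E$. Let $G$ be its Galois group.

We first show that $r\leq r_0$. If $G$ is finite, Proposition~\ref{PROP:count} and \eqref{EQ:ineq} give
\[
  r=\sum_s\mu(s)\leq\rho\,(2^{17}d^{14}+|\Sigma|).
\]
If $G$ is infinite, apply Proposition~\ref{PROP:types} with $A=G^\circ$. We are in case (b) with $c$ irrational, or in case~(c). In case~(b), Lemma~\ref{LM:bc}(2) gives $r\leq|\Sigma|$. In case (c) there is a branch value, so $u=\sum v(s)$ satisfies $|u|\leq u_0$ by Lemma~\ref{LM:local}(3). Then
\[
  \varepsilon r=\sum_s(\mu(s)-\nu(s))=\deg p_0-\deg p_\rho+\rho u,
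\]
and again $r\leq r_0$.

Now apply Proposition~\ref{PROP:types} with $A=G^\circ$ if $G$ is infinite, and with a subgroup of index at most $J$ if $G$ is finite. Suppose that (a) holds, or that (b) holds with $r!\,c\in\bZ$. Then $G$ is finite and $Q$ annihilates every visible class of~$E'$. There is such a class by Lemma~\ref{LM:arc}, so $\gamma$ satisfies~\eqref{EQ:I}.

In the remaining cases Lemma~\ref{LM:bc} applies. Assume that $\gamma$ does not satisfy~\eqref{EQ:I}, and let $\Lambda$ be the set of hidden classes of~$E$. By part (1) of that lemma, $|\Lambda|\leq r$ and $Q(s-\gamma)=0$ for all $s\in\Lambda$. So $\Lambda$ is disjoint from~$\Sigma$, and $v=\varepsilon$ on~$\Lambda$. The second alternative in part (3) would imply~\eqref{EQ:I}, so $E$ has a branch value of index $k\leq r$. By Lemma~\ref{LM:local}(3), the class
\[
  \omega=\varepsilon\sum_{s\in\Lambda}s+\sum_{s\in\Sigma}v(s)s-\frac1k
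\]
occurs in~$\Theta$. Multiplication by $Q$ yields \eqref{EQ:II} with $\ell=\varepsilon|\Lambda|$.
\end{proof}

The hypothesis $\rho\geq2$ cannot be dropped. All first-order recurrences are twists of each other, and $\binom{an+bn}{an}$ has an algebraic generating function for all positive integers $a$ and~$b$. The bounds above are very large, but the lemmas can sometimes be applied by hand.

\begin{example}
Ap\'ery's operator
\[
  P=(n+2)^3S^2-(2n+3)(17n^2+51n+39)S+(n+1)^3
\]
is not a telescoper of any non-integrable mixed term. As a differential operator, $P$ is irreducible of order three and has two non-apparent singular points in~$\bF^*$~\cite{BP}. So $N$ is simple by~\eqref{EQ:dim}. By Proposition~\ref{PROP:euler} it suffices to exclude $N[t]\cong\cM(E)$ with $t$ reduced and $E$ Liouvillian.

Here $\Sigma=\{0\}$ and $\delta=0$, and only $u=0$ occurs in~$\Theta$. By Lemma~\ref{LM:local}(1), $v_t$ is supported exactly on the hidden classes. If there are none, then $t=1$ and $\mu(0)=3$, contrary to~\eqref{EQ:ineq}. So let $\gamma$ be hidden. If $z^\gamma E$ has finite Galois group, the arc in Lemma~\ref{LM:arc} is the complement of the only visible class, a contradiction. Otherwise Lemma~\ref{LM:bc}(1) gives $u=\sum v_t(s)\neq0$. In case (b) this contradicts $\sum\mu(s)=\sum\nu(s)$, and in case (c) it contradicts Lemma~\ref{LM:local}(3).
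\end{example}

\section{Solution of the problem}

It remains to test the finitely many candidates.

\begin{prop}\label{PROP:test}
One can decide whether a given simple differential module $E$ over $\bF(z)$ is of Euler type.
\end{prop}
\begin{proof}
Let $L=\bF(x)$ be a finite extension of $\bF(z)$, with $z=h(x)$. Maps $E\to h_*\langle g\rangle$ correspond to maps $L\otimes E\to\langle g\rangle$, and all these modules are semisimple. So $E$ is of Euler type if and only if $L\otimes E$ has a submodule of rank one for some finite extension $L$ of genus zero.

Let $\bK$ be the Picard--Vessiot field of~$E$, and let $\bK_0$ be the algebraic closure of $\bF(z)$ in~$\bK$. The Galois group of $L\otimes E$ is that of $\bK$ over $L\cap\bK_0$. Hence we may replace $L$ by $L\cap\bK_0$, which has genus zero by L\"uroth's theorem.

Compoint and Singer~\cite{CS} give an algorithm that computes a presentation of the Picard--Vessiot extension of a completely reducible equation. From it, $\bK_0$ is obtained by absolute factorization. We list the finitely many fields between $\bF(z)$ and~$\bK_0$ and parametrize those of genus zero. Over each of them we test for a submodule of rank one by computing exponential solutions \cite[Chap.~4]{PS}.
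\end{proof}

\begin{theorem}\label{THM:main}
There is an algorithm that, given a nonzero $P\in\overline{\bQ}[n]\langle S\rangle$, decides whether $P$ is a telescoper of a non-integrable mixed term, and returns such a term if one exists.
\end{theorem}
\begin{proof}
We claim that such a term exists if and only if some simple quotient $N$ of $\bO/\bO P$ embeds into a telescoping module. Given an embedding into $\cH(f)$, the image of $1\in\bO/\bO P$ is a nonzero class $[af]$ annihilated by~$P$, and $af$ is the required term. Conversely, let $P[f]=0$ and $[f]\neq0$. Take a simple quotient $N$ of the finite-dimensional module $\bO[f]$. It is also a quotient of $\bO/\bO P$. If $\dim N\geq2$, it embeds into a telescoping module by Proposition~\ref{PROP:euler}. Every one-dimensional module $\bF(n)T$ embeds into $\cH(T/x)$, because $T/x$ has a nonzero residue. This proves the claim.

The algorithm first factors $P$ into irreducible operators~\cite{BrP}. This gives the composition factors of $\bO/\bO P$. A factor $N$ is a quotient exactly when $\operatorname{Hom}(\bO/\bO P,N)\neq0$, which is decided by computing the rational solutions of a linear difference system~\cite{AB}. If some simple quotient has dimension one, the answer is yes.

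For each simple quotient $N$ of dimension at least two, compute the finite set of Theorem~\ref{THM:finite}. For each $t$ in this set, view the twisted operator \eqref{EQ:Pt} as a differential operator and factor it \cite[Chap.~4]{PS}. By Lemma~\ref{LM:mellin}, its only composition factor not of the form $z^c\bF(z)$ is the module $E$ with $N[t]\cong\cM(E)$. Test $E$ with Proposition~\ref{PROP:test}. Modules of Euler type are Liouvillian, and constant factors of $t$ do not matter. So by Proposition~\ref{PROP:euler}, $N$ embeds into a telescoping module if and only if one of these tests succeeds.

Once existence is known, a term can be found by search. Enumerate the mixed terms $f$ and the rational functions $w$ over the countable field~$\bF$, until $Pf=D_x(wf)$ holds and $f$ is not integrable. The last condition is decidable~\cite{AZ}.
\end{proof}

\section{Conclusion}

We have shown that the inverse problem of creative telescoping is decidable for single integrals of mixed terms. In particular, one can decide whether an irreducible recurrence operator is the minimal telescoper of such a term. For a reducible operator~$P$, the term we find may have a proper right factor of $P$ as its minimal telescoper, and we do not decide whether $P$ itself can be minimal. The procedure is not practical as it stands, and it would be useful to know how many hidden classes can really occur.

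Problem~16 of~\cite{ChenKauers} in its original form, for sums of bivariate hypergeometric terms, is not settled here. The differential equations that arise from such sums need not be Liouvillian, as Ap\'ery's operator shows, so the results of Section~\ref{SECT:liou} do not apply to them.

\end{document}
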